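# Heisenberg-limited interferometry over a wide phase range with noisy detection of spin-1 atomic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interaction-based readout protects an entangled interferometer against detection noise by magnifying the phase, which normally confines it to a narrow interval of phases. We show that the third level of a spin-1 condensate lifts this restriction. Consider $N$ atoms, a phase anywhere in $[-W,W]$, and one measurement of the three populations with Gaussian noise $\sigma$. The smallest worst-case error over all preparations and readouts is proved to be of order $\max\{1/N,\,W\sigma^2/N^2\}$. A completely unknown phase can therefore be measured with Heisenberg scaling if and only if $\sigma=O(\sqrt N)$. The noiseless optimum $\pi/(2N)$, constant included, is reached for $\sigma=o(\sqrt N)$. In contrast, a two-level ensemble with $\sigma=\sqrt N$ is held to shot-noise scaling. We also construct an echo that writes the phase on a spiral in the plane of populations. It needs only the native interaction, applied for a time $O(N^{-1/2})$, and global pulses. For any fixed $W<\pi$ it is optimal up to a factor $O(\sqrt{\ln N})$.

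## 1. Introduction

Entanglement can lower the phase uncertainty of an $N$-atom interferometer from the shot-noise scaling $N^{-1/2}$ to the Heisenberg scaling $N^{-1}$ [1]. Two obstacles limit this gain. Atoms are counted with an error $\sigma$ that usually exceeds one atom by far, and the phase is usually not known beforehand to within $1/N$.

The first obstacle is met by interaction-based readout, a second nonlinear evolution that magnifies the signal before detection [2–4]. Niezgoda, Kajtoch, Dziekańska and Witkowska [5] studied it for spin-1 condensates. They identified the best interferometric rotation of the evolved polar state, and found a noise-resistant echo with Heisenberg scaling on the time scale $N^{-1/2}$. They also proposed an approximate inversion of the dynamics by a single rotation. Related interferometers have since been built [6,7]. These results concern small phase shifts around a known working point.

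The second obstacle has a known solution for perfect detection: the sine state and the canonical phase measurement [8], which twisting circuits can approximate [9]. Meeting both obstacles at once is harder, because magnification narrows the range of unambiguous phases. Deamplification widens that range but is fragile to detection noise, and the remedy of [10] uses two ensembles and feedback. Other wide-range schemes use several blocks of atoms or adaptive measurements [11,12]. The recent scheme of [13] reaches Heisenberg scaling up to a logarithm by monitoring a cavity field continuously.

Here we keep the setting of [5], with one condensate and one noisy count, and ask what precision can be guaranteed on a whole interval of phases. We determine it up to constant factors for every interval and noise level, and we give a fast protocol that nearly attains it. To our knowledge neither result has appeared before. The mechanism is that three populations with a fixed sum span a plane, whereas two span a line. A long curve can be folded into a plane, so the phase can be magnified without becoming ambiguous.

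Folded curves and the associated packing bound go back to Shannon [14], and interleaving digits with guard gaps is also known in communication theory [15]. Our protocol further builds on the twisting echo [2] and on reading two noncommuting observables through an empty mode [16,17].

Section 2 defines the model. Section 3 establishes the best attainable precision, and Section 4 presents the fast protocol. Technical estimates are proved in the appendices.

## 2. The model and time evolution

We use the single-mode Hamiltonian of [5] with a fixed, known atom number $N$,

$$\hat{\mathcal H}=\hat J^2+q\hat N_s,\qquad \hat N_s=\hat N_{+1}+\hat N_{-1}.\tag{1}$$

Energies are in units of the spin-dependent coupling $c_2'$, and $\bar t=c_2't/\hbar$. The controls are the quadratic Zeeman shift $q$ and instantaneous *pulses*, which apply the same single-particle unitary to every atom. The sign of the interaction is never changed.

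The output state of the interferometer is

$$|\psi(\theta)\rangle=\hat U_2\,e^{-i\theta\hat\Lambda}\,\hat U_1|0,N,0\rangle .\tag{2}$$

The generator $\hat\Lambda$ is a one-body operator with single-particle eigenvalues $1,0,-1$. This includes $\hat J_z$ and the generators $\hat Q_{yz}$ and $\hat D_{xy}$ singled out in [5]. The detector returns $y_k=N_k+\xi_k$ for each level, where the $\xi_k$ are independent centred Gaussians of variance $\sigma^2$.

The error-propagation formula does not register ambiguities between distant phases. We therefore judge an estimator $\tilde\theta(y)$ by its worst-case root-mean-square error,

$$\delta=\sup_{|\theta|\le W}\Big(\mathbb E_\theta\,|e^{i\tilde\theta}-e^{i\theta}|^2\Big)^{1/2}.\tag{3}$$

For small errors, the chord in (3) is simply $|\tilde\theta-\theta|$.

Hamiltonian (1) provides one-axis twisting of either sign. Indeed,

$$\hat J^2=\hat J_z^2+2\hat N_0\hat N_s+2\hat N_0+\hat N_s+2\big(\hat a_{+1}^\dagger\hat a_{-1}^\dagger\hat a_0^2+{\rm h.c.}\big).$$

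As $|q|\to\infty$ at fixed $N$, the last term averages out, and the propagator in the rotating frame converges in norm. Suppose that only two levels are occupied, and let $\hat{\mathbf S}$ be their pseudo-spin of length $N/2$. Up to constants, the remaining terms equal

$$4\hat S_z^2\quad\text{for the levels }(+1,-1),\qquad -\hat S_z^2+(N-1)\hat S_z\quad\text{for the levels }(+1,0).$$

The first case is the usual route to twisting [18]. Pulses transfer the atoms between the two pairs and cancel the linear term. Hence a *twist* $e^{\pm i\mu\hat S_z^2}$ costs an interaction time of at most $|\mu|$. We take $|q|$ so large that the accumulated averaging error is below $N^{-2}$.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 3. Identification of the best attainable precision

Let $\delta_*$ be the infimum of (3) over all $\hat U_1$, $\hat U_2$ and estimators. For spin 1, allowing arbitrary unitaries adds nothing to the model, since (1) and pulses generate all of them (Appendix A). We treat atoms with $d$ levels, all of which are counted, so that the role of the third level is visible. For $d>3$ the eigenvalues $1,0,-1$ may be degenerate.

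**Theorem 1.** *Let $d\ge3$, $1/N\le W\le\pi$ and $0\le\sigma\le N$. With constants depending only on $d$,*

$$c\,\max\Big\{\frac1N,\;W\Big(\frac\sigma N\Big)^{d-1}\Big\}\le\delta_*\le C\,\max\Big\{\frac1N,\;W\Big(\frac\sigma N\Big)^{d-1}\Big\}.\tag{4}$$

*If $W=\pi$ and $\sigma^{d-1}=o(N^{d-2})$, then $N\delta_*\to\pi/2$. For $d=2$ and any generator, $\delta_*\ge cW\sigma/N$.*

For spin 1, Heisenberg scaling is thus possible exactly when

$$W\sigma^2=O(N).$$

Two-level atoms require $W\sigma=O(1)$. At $W\sim1/N$ both conditions allow $\sigma\sim N$, as is known from the local theory [4]. At $W\sim1$, two levels tolerate a bounded counting error, while three levels tolerate an error as large as the projection noise.

Throughout the proof, $\nu=d-1$, $M=2N+2$ and $\delta_H=2\sin(\pi/2M)$.

### 3.1. Lower bounds

*Detection noise.* The true count vector lies in a $\nu$-dimensional simplex of diameter $\sqrt2N$, and hence in a $\nu$-dimensional cube of that side. Let $\bar g(y)$ be the largest value at $y$ of a noise density centred in this cube. Then $p(y|\theta)\le\bar g(y)$ for every protocol. Integrating one orthonormal coordinate at a time gives

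$$\int\bar g(y)\,dy=\Big(1+\frac{N}{\sqrt\pi\,\sigma}\Big)^{\nu}=:\mathcal V\le\Big(\frac{2N}{\sigma}\Big)^{\nu}.$$

Draw $\theta$ uniformly from $[-W,W]$. For each $y$, the phases within arc distance $r$ of $\tilde\theta(y)$ have measure at most $2r$. The probability of an error at most $r$ is therefore at most $\mathcal Vr/W$. Choosing $r=W/2\mathcal V$, and using that a chord is at least $2/\pi$ times its arc, gives

$$\delta\ge \frac{W}{5\mathcal V}.$$

This argument holds for all $d\ge2$.

*Quantum noise.* Since $\|\hat\Lambda\|\le N$, the states at $\theta=\pm1/4N$ differ in norm by at most $1/2$. Their outcome distributions are thus within total variation $1/2$. Every estimate lies at chord distance at least $\sin(1/4N)$ from one of these phases. For one of them this happens with probability at least $1/4$, so $\delta\ge1/9N$.

*The constant for $W=\pi$.* We recall the standard argument [8]. Write $\mathbb E_\theta e^{i\tilde\theta}$ as the expectation of an operator of norm at most one in the encoded state. Let $\psi_m$, $|m|\le N$, be the components of the probe in the eigenspaces of $\hat\Lambda$. Averaging over the circle leaves only neighbouring components:

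$$\int\frac{d\theta}{2\pi}\,\mathbb E_\theta\cos(\tilde\theta-\theta)\le\sum_m\|\psi_m\|\,\|\psi_{m+1}\|\le\cos\frac\pi M .$$

Hence $\delta_*\ge\delta_H$, and $N\delta_H\to\pi/2$.

### 3.2. An optimal interaction-based readout

Choose orthonormal eigenvectors $|m\rangle$ of $\hat\Lambda$, $|m|\le N$, and one further orthonormal vector $|N+1\rangle$. Prepare the sine state, with amplitudes proportional to $\cos(\pi m/M)$. Consider the basis

$$|f_r\rangle=M^{-1/2}\sum_{m=-N}^{N+1}e^{-im\theta_r}|m\rangle,\qquad\theta_r=2\pi r/M .$$

The operator $\sum_re^{i\theta_r}|f_r\rangle\langle f_r|$ is the cyclic shift $|m\rangle\mapsto|m+1\rangle$. A measurement in this basis therefore gives $\mathbb E_\theta e^{i(\theta_r-\theta)}=\cos(\pi/M)$, that is, the error $\delta_H$ for every $\theta$. We let $\hat U_2$ send the $|f_r\rangle$ to distinct Fock states, arranged so that noise changes the inferred $\theta_r$ very little.

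Put $s=\max\{2,\lceil\sigma\rceil\}$, and let $b$ be the largest integer with $\nu2^{b+1}s\le N$. If $b<1$, then $N$ is bounded or $\sigma\ge cN$, and the estimator $\tilde\theta=0$ already satisfies (4). Otherwise set

$$R=2^{\nu b}\ge c\,(N/s)^\nu .$$

Write each integer $0\le k<R$ in binary, and assign to it a point $w(k)\in\mathbb Z^\nu$:

$$k=\sum_{j=0}^{b-1}\sum_{i=1}^{\nu}e_{ij}\,2^{\nu j+i-1},\qquad w_i(k)=s\sum_{j=0}^{b-1}e_{ij}\,(2^{j+1}-1).$$

Let $j$ be the highest level at which the digits of $k$ and $k'$ differ. Then $|k-k'|<2^{\nu(j+1)}$, whereas

$$\|w(k)-w(k')\|_\infty\ge s\Big[2^{j+1}-1-\sum_{l<j}(2^{l+1}-1)\Big]=s(j+1).$$

Consequently

$$|k-k'|\le2^{\,\nu\|w(k)-w(k')\|_\infty/s}.\tag{5}$$

The *cells* $w(k)+\{0,\dots,s-1\}^\nu$ are disjoint. By the choice of $b$, their points are admissible occupations of the first $\nu$ levels, with the remaining atoms in the last level.

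Suppose the true counts lie in cell $k$. Decode the first $\nu$ noisy counts to the nearest point $w(\tilde k)$ in the maximum norm. Then $\|w(\tilde k)-w(k)\|_\infty\le2(s+\|\xi\|_\infty)$. Since $\sigma\le s$, inequality (5) gives

$$\mathbb E|\tilde k-k|^2\le\mathbb E\,2^{4\nu(1+\|\xi\|_\infty/s)}\le C.\tag{6}$$

This bound does not depend on $N$, so no logarithmic factor is lost.

It remains to assign the outcomes $r$ to cells. In both cases below, the estimate is the centre of bin $\tilde k$.

*Case (i): $W=\pi$ or $s^\nu<M$.* Divide the circle into $R$ equal bins, and place $r$ in the cell of the bin containing $\theta_r$. A cell receives at most $1+M/R\le1+Cs^\nu N^{1-\nu}$ outcomes. For large $N$ this is at most its size $s^\nu$, so distinct Fock states are available. By (6) and the triangle inequality,

$$\delta\le\delta_H+C(s/N)^\nu .$$

For $W=\pi$ this proves (4) and the limit $\pi/2$. For $s^\nu<M$ the last term is $O(1/N)$, which again proves (4).

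*Case (ii): $W<\pi$ and $s^\nu\ge M$.* Now any cell can hold all outcomes. Move $\theta_r$ to the nearest point of the arc $[-W,W]$, which at most doubles its distance from $\theta$. Use $R$ equal bins on that arc. Then $\delta\le2\delta_H+CW(s/N)^\nu$, which proves (4). ∎

## 4. Interaction-based readout in a short time

The readout of Section 3 comes with no bound on its duration. We now construct a protocol on the time scale $N^{-1/2}$ of the ideal echo in [5].

### 4.1. The protocol

In a twisting echo, a displacement of the population $S_z$ is converted into a large rotation of the azimuth [2]. The displacement itself survives and tells how many turns were made. Two additions let us use this information. First, a pair of gates turns the phase shift into a rigid translation of $S_z$, free of the distortion caused by the curved Bloch sphere. Second, the third level is used to read the displacement and the azimuth together.

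Until the last pulse only two modes are occupied. Let $m$ denote the eigenvalues of $\hat S_z$. For amplitudes $u_m$, extended to all $m\in\mathbb Z+N/2$, define

$$\tilde u(\varphi)=\sum_mu_me^{-im\varphi},\qquad|\varphi|<\pi .$$

Let $F(\hat\varphi)$ be the operator that multiplies $\tilde u$ by $F(\varphi)$.

Fix $W<\pi$ and put $\kappa=1/8\pi$. Choose real smooth functions $F_1,F_2$ that vanish near $\pm\pi$ and satisfy

$$F_1=\frac{\kappa\varphi^2}{2},\qquad F_2=\frac\varphi4-\frac{\kappa\varphi^2}{2}\qquad\text{for }|\varphi|\le\frac{W+\pi}{2}.$$

Let $\chi$ be a real smooth function, equal to $1$ on $[-0.4,0.4]$ and supported in $[-0.45,0.45]$. Define

$$\hat E_j=\chi(\hat S_z/N)\,F_j(\hat\varphi)\,\chi(\hat S_z/N),\qquad j=1,2.\tag{7}$$

**Lemma.** *For each $\epsilon>0$ and large $N$, the gates $e^{-iN\hat E_j}$ can be realized, up to a phase and a norm error $N^{-2}$, by at most $N^\epsilon$ pulses and twists of total interaction time at most $N^{-1+\epsilon}$.*

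The proof is in Appendix D.

A pulse turns the polar state into the coherent state $|\Omega_0\rangle$ along $S_x$. For the encoding, pulses move the two occupied modes to the eigenmodes of $\hat\Lambda$ with eigenvalues $1$ and $0$, so that $\hat\Lambda=\hat S_z+N/2$. The full sequence is

$$|\psi(\theta)\rangle=\hat{\mathcal T}\,e^{iK\hat S_z^2/N}\,e^{-iN\hat E_2}\,e^{-i\theta\hat S_z}\,e^{-iN\hat E_1}\,e^{-iK\hat S_z^2/N}|\Omega_0\rangle .\tag{8}$$

The final pulse $\hat{\mathcal T}$ is a symmetric three-way beam splitter. With $\omega=e^{2\pi i/3}$, it maps the single-particle amplitudes $(\alpha_1,\alpha_2,\alpha_3)$ to

$$(\alpha_1+\omega^k\alpha_2+\omega^{2k}\alpha_3)/\sqrt3,\qquad k=0,1,2,$$

where $\alpha_3$ belongs to the empty mode.

**Theorem 2.** *Fix $W<\pi$ and $\epsilon>0$, and let $N$ be large. Put $\sigma_*=\max\{\sigma,\sqrt N\}$, and choose $A\ge1$ such that $K=N/(A\sigma_*)\ge8\pi$. Protocol (8) uses at most $N^\epsilon$ pulses and twists, and an interaction time*

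$$\bar t\le\frac{2}{A\sigma_*}+N^{-1+\epsilon}.$$

*The estimator of Section 4.3 satisfies*

$$\delta\le C\Big(A\,\frac{\sigma_*^2}{N^2}+e^{-cA^2}\Big).\tag{9}$$

*For every $|\theta|\le W$ it also satisfies*

$$\mathbb P_\theta\Big(|\tilde\theta-\theta|>CA^2\frac{\sigma_*^2}{N^2}\Big)\le C\big(e^{-cA^2}+N^{-2}\big).\tag{10}$$

*The constants depend only on $W$.*

For $\sigma\le cN$, take $A$ to be a large multiple of $\sqrt{\ln(N/\sigma_*)}$. Then

$$\delta\le C\,\frac{\sigma_*^2}{N^2}\sqrt{\ln(N/\sigma_*)},$$

which is the optimum (4) up to the square root. In particular, for $\sigma\le\sqrt N$ we obtain $\delta=O(\sqrt{\ln N}/N)$ in a time $o(N^{-1/2})$. With constant $A$, inequality (10) gives an error $O(1/N)$ at any fixed confidence level.

The bounds on time and on the number of operations follow from Section 2 and the Lemma, applied with a smaller $\epsilon$. The next two subsections prove (9) and (10).

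### 4.2. The output state

Up to a norm error $O(1/N)$, the amplitudes after the first twist are (Appendix B)

$$h(m)=\Big(\frac{2}{\pi N}\Big)^{1/4}e^{-(1+iK)m^2/N}.$$

The continuous Fourier transform of $h$ is

$$\tilde h(\varphi)=C_\beta\,e^{-\beta\varphi^2},\qquad\beta=\frac{N}{4(1+iK)},$$

where

$$\operatorname{Re}\beta\ge\frac{A^2}{8},\qquad|\beta|^2=\frac N4\operatorname{Re}\beta,\qquad|C_\beta|\le C(\operatorname{Re}\beta)^{1/4}.\tag{11}$$

Let $\zeta$ be a fixed smooth cutoff, equal to $1$ near $0$ and supported in $|\varphi|<(\pi-W)/2$. Replacing the state by the one with $\tilde u=\zeta\tilde h$ costs a norm error $Ce^{-cA^2}$. On this state, and on its image after the encoding, $e^{-iN\hat E_j}$ acts as multiplication by $e^{-iNF_j(\varphi)}$ up to an error $O(N^{-2})$. Both facts are proved in Appendix B.

The encoding replaces $\tilde u(\varphi)$ by $\tilde u(\varphi+\theta)$, and the support stays where $F_1$ and $F_2$ are polynomials. The three middle operations of (8) therefore produce

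$$(\zeta\tilde h)(\varphi+\theta)\,e^{-iN\kappa(\varphi+\theta)^2/2}\,e^{-iN(\varphi/4-\kappa\varphi^2/2)}=e^{-iN\kappa\theta^2/2}\,(\zeta\tilde h)(\varphi+\theta)\,e^{-iNx\varphi},$$

where

$$x=x(\theta)=\tfrac14+\kappa\theta\in\big(\tfrac18,\tfrac38\big).$$

The quadratic terms in $\varphi$ cancel for every $\theta$ in the interval.

We now remove $\zeta$, at the same cost as before, and transform back. Up to a global phase, the result is $h(m-Nx)e^{-im\theta}$. The last twist then gives

$$v_m=\Big(\frac{2}{\pi N}\Big)^{1/4}e^{-(m-Nx)^2/N}e^{-im\gamma},\qquad\gamma=\theta-2Kx=-\frac K2-G\theta .\tag{12}$$

The gain is $G=2\kappa K-1$, and it lies between $\kappa K$ and $2\kappa K$. Altogether, the true output differs from $\hat{\mathcal T}v$, up to a phase, by at most

$$\eta=C\big(N^{-1}+e^{-cA^2}\big)\tag{13}$$

in norm.

### 4.3. Estimation of the phase from the three counts

Combine the counts into the complex signal

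$$Z=\frac1N\sum_{k=0}^2\omega^{-k}y_k .$$

If the state before $\hat{\mathcal T}$ is a product state with amplitudes $(\alpha_1,\alpha_2,0)$, the mean of $Z$ is $\bar\alpha_1\alpha_2$. For the state (12), $Z$ accordingly concentrates on the spiral

$$z(\theta)=\rho(\theta)\,e^{i\gamma(\theta)},\qquad\rho=\sqrt{\tfrac14-x^2}.$$

Appendix C shows that for all $\lambda\ge0$,

$$\mathbb P\big(|Z-z(\theta)|>\lambda\sigma_*/N\big)\le Ce^{-c\lambda^2}+CN^{-6}.\tag{14}$$

Let $\tilde\theta\in[-W,W]$ minimize $|Z-z(\tilde\theta)|$. Then $|z(\tilde\theta)-z(\theta)|\le2|Z-z(\theta)|$.

Along the spiral, $\rho>0.33$ and $|d\rho/d\theta|\ge\kappa/4$. Hence

$$|z(\tilde\theta)-z(\theta)|\ge\max\Big\{\frac\kappa4|\tilde\theta-\theta|,\;\;0.66\,\Big|\sin\frac{G(\tilde\theta-\theta)}2\Big|\Big\}.$$

Suppose that $|Z-z(\theta)|\le1/(64G)$. The first entry in the maximum gives $G|\tilde\theta-\theta|\le\pi$, so the correct turn of the spiral has been identified. The second entry then gives

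$$|\tilde\theta-\theta|\le\frac{10}{G}\,|Z-z(\theta)| .$$

Since $1/G$ is of order $A\sigma_*/N$, inequality (14) shows that the supposition fails with probability at most $Ce^{-cA^2}+CN^{-6}$. When it holds, the error is at most $CA^2\sigma_*^2/N^2$. By (14), this event contributes at most $C(\sigma_*/NG)^2$ to the mean squared error. This proves (9) and (10) for the state $\hat{\mathcal T}v$.

Finally, the mean squared error and the failure probability are expectations of positive operators, bounded by $4$ and $1$. Passing to the true state changes their square roots by at most $2\eta$. Since $\sigma_*^2/N^2\ge1/N$, the error (13) is absorbed in (9) and (10). ∎

## 5. Summary

We determined the best single-shot precision of a spin-1 interferometer as a joint function of atom number, phase range and detection noise. It is of order $\max\{1/N,W\sigma^2/N^2\}$. The noise-resistant Heisenberg scaling found in [5] near one working point therefore extends to the whole circle, for counting errors up to order $\sqrt N$ and no further. No interaction-based readout of a single two-level ensemble can do this.

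The spiral echo (8) covers any fixed interval shorter than the circle, in an interaction time $O(N^{-1/2})$ and without feedback. Its root-mean-square error exceeds the optimum by at most a factor $O(\sqrt{\ln N})$. We do not know whether this factor can be removed on the same time scale. The results assume a single spatial mode, a known atom number, ideal pulses and no losses, and the constants in Theorem 2 have not been optimized. The lower bounds concern one counting measurement; they do not apply to repeated or continuous measurements such as those in [10–13].

## Appendix A. Controllability

Universality of twisting and rotations is known for two modes [19]. The argument for three modes is as follows.

Under SU(3), the operators on the $N$-atom space decompose without multiplicity into the representations $(\ell,\ell)$, $0\le\ell\le N$. Their highest-weight vectors are $\hat X^\ell$, with $\hat X=\hat a_{+1}^\dagger\hat a_{-1}$. Operators acting on at most $\ell$ atoms at a time span the components up to $(\ell,\ell)$.

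The complex Lie algebra generated by $\hat J^2$ and the one-body operators is SU(3) invariant. It contains $(2,2)$, because $\hat J^2$ is not a one-body operator. If it contains $(\ell,\ell)$ with $\ell<N$, it contains

$$[\hat N_{+1}^2,\hat X^\ell]=\hat X^\ell(2\ell\hat N_{+1}+\ell^2).$$

This operator acts on at most $\ell+1$ atoms and has the weight of $\hat X^\ell$, but it is not proportional to $\hat X^\ell$. It therefore has a component in $(\ell+1,\ell+1)$.

By induction the algebra contains all operators. On a compact group, this implies that every unitary is reachable, up to a phase, with positive evolution times [20].

## Appendix B. Gaussian approximation and cutoffs

A coherent state with $\langle\hat S_z\rangle=Nx'$ and azimuth $\gamma'$ has amplitudes $\sqrt{B_{x'}(m)}\,e^{-im\gamma'}$, where $B_{x'}$ is binomial. Put $\tau=(m-Nx')/\sqrt N$. Apply Stirling's series for $|\tau|\le N^{1/20}$ and Hoeffding's inequality elsewhere. For each fixed $n$ this gives

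$$\sqrt{B_{x'}(m)}=N^{-1/4}e^{-\tau^2/(1-4x'^2)}\sum_{l<n}N^{-l/2}\mathcal P_l(\tau)+O(N^{-n/2})\tag{B.1}$$

in $\ell^2$ norm, uniformly for $|x'|\le0.45$. The $\mathcal P_l$ are polynomials with uniformly bounded coefficients. At $x'=0$ one has $\mathcal P_0=(2/\pi)^{1/4}$ and $\mathcal P_1=0$, which is the approximation used in Section 4.2.

*The cutoff $\zeta$.* Inserting or removing $\zeta$ changes the amplitudes by a sequence of the form $\int_{\mathbb R}(1-\zeta)\tilde h\,e^{i(m-a)\varphi}d\varphi/2\pi$, with real $a$, up to phases. Split the integral into periods and apply Parseval's identity to each. By (11), the norm is at most $Ce^{-c\operatorname{Re}\beta}\le Ce^{-cA^2}$.

*The cutoff $\chi$.* Extend $\hat E_j$ by zero to the infinite lattice. Let $u$ be the approximate state on which gate $j$ acts, and put $u_t=e^{-itNF_j(\hat\varphi)}u$. Duhamel's formula gives

$$\|e^{-iN\hat E_j}u-u_1\|\le CN\sup_{0\le t\le1}\big(\|(1-\chi)u_t\|+\|(1-\chi)F_j(\hat\varphi)u_t\|\big).\tag{B.2}$$

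Both $u_t$ and $F_j(\hat\varphi)u_t$ have amplitudes of the form

$$\int a(\varphi)\,e^{i(m\varphi-N\Phi(\varphi))}\,d\varphi ,$$

with $a$ smooth and compactly supported, and $\Phi$ quadratic. By (11), $|a^{(k)}|\le C_kN^{k/2+1/4}$. For the two gates, respectively,

$$\Phi'=t\kappa\varphi,\qquad\Phi'=t/4+\kappa\big[(1-t)(\varphi+\theta)+t\theta\big].$$

On the support of $a$ this gives $|\Phi'|\le3/8$. For $|m|\ge0.4N$ we therefore have $|m-N\Phi'|\ge|m|/16$. Integrating by parts $k$ times bounds the amplitude by $C_kN^{1/4}(\sqrt N/|m|)^k$. Thus (B.2) is smaller than any power of $1/N$.

## Appendix C. Counting statistics

Let $D$ be the angle on the Bloch sphere between a point $\Omega=(x',\gamma')$ and the point $(x,\gamma)$ of (12). We first show that

$$|\langle\Omega|v\rangle|\le Ce^{-cND^2}+CN^{-4}.\tag{C.1}$$

For $|x'|>0.45$ the overlap is $O(e^{-cN})$, because the two population distributions are separated.

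For $|x'|\le0.45$, insert (B.1) with $n=8$. Each term is a sum over $m$ of a polynomial, two Gaussians and $e^{im(\gamma'-\gamma)}$. Completing the square yields a factor $e^{-cN(x-x')^2}$. Poisson summation yields $\sum_ke^{-cN(\gamma'-\gamma+2\pi k)^2}$. Polynomial prefactors are absorbed by decreasing $c$, which proves (C.1).

Now expand

$$v=(N+1)\int\frac{d\Omega}{4\pi}\,\langle\Omega|v\rangle\,|\Omega\rangle .$$

Let $\hat\Pi$ project onto the counts whose noiseless signal differs from $z(\theta)$ by more than $\lambda/\sqrt N$. In $\hat{\mathcal T}|\Omega\rangle$ the atoms are independent, and the mean signal is within $D/2$ of $z(\theta)$. For $D\le\lambda/\sqrt N$, Hoeffding's inequality therefore gives $\|\hat\Pi\hat{\mathcal T}|\Omega\rangle\|\le Ce^{-c\lambda^2}$.

In the expansion, the first term of (C.1) has bounded total weight, and weight at most $Ce^{-c\lambda^2}$ in the region $D>\lambda/\sqrt N$. Hence

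$$\|\hat\Pi\hat{\mathcal T}v\|\le Ce^{-c\lambda^2}+CN^{-3}.$$

Detection noise adds to $Z$ a complex Gaussian of variance $3\sigma^2/N^2$. A union bound gives (14).

## Appendix D. Synthesis of the gates from twists and pulses

We prove the Lemma for $\hat E=\hat E_j$. For an operator $\hat B$, let $|\hat B|_p$ be the largest norm of an $r$-fold commutator of $\hat B$ with components of $\hat{\mathbf S}$ along arbitrary axes, $0\le r\le p$. These norms are rotation invariant and obey $|\hat B\hat B'|_p\le2^p|\hat B|_p|\hat B'|_p$.

*Step 1: $|\hat E|_p\le C_p$, uniformly in $N$.* Let $\hat T|m\rangle=|m+1\rangle$. Then

$$\hat E=\sum_rf_r(\hat S_z/N)\hat T^r,\qquad f_r(x)=F_{j,r}\,\chi(x)\chi(x-r/N),$$

where the Fourier coefficients $F_{j,r}$ of $F_j$ decay faster than any power of $r$. Also $\hat S_+=Ng(\hat S_z/N)\hat T$, with $g(x)^2=(\frac12+x)(\frac12-x+\frac1N)$.

Commuting $f(\hat S_z/N)\hat T^r$ with $\hat S_z$ multiplies it by $r$. Commuting it with $\hat S_+$ raises $r$ by one and replaces $f$ by

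$$N\big[g(x)f(x-1/N)-f(x)g(x-r/N)\big].$$

The cutoffs keep the arguments of $g$ away from $\pm1/2$. The $C^p$ norm of the new function is thus at most $C_p(1+|r|)\|f\|_{C^{p+1}}$. The same holds for $\hat S_-$, and iteration proves the claim.

*Step 2: elementary generators.* For $k\ge1$ define

$$\hat P_k=e^{ik\hat S_z^2/N}\hat S_xe^{-ik\hat S_z^2/N}=\tfrac12\hat S_+e^{ik(2\hat S_z+1)/N}+{\rm h.c.}$$

For any real $t$, the gate $e^{-it\hat P_k}$ consists of one pulse between two twists, and costs time at most $2k/N$. The same is true of its rotated copies $\hat P_k^g$, $g\in{\rm SU}(2)$.

We use the identities

$$[\hat S_\pm,e^{it\hat S_z/N}]=(1-e^{\pm it/N})\hat S_\pm e^{it\hat S_z/N},$$

$$[e^{it\hat S_z/N},\hat B]=\frac{it}{N}\int_0^1e^{iut\hat S_z/N}[\hat S_z,\hat B]\,e^{i(1-u)t\hat S_z/N}du .$$

The first gives $|e^{it\hat S_z/N}|_p\le C_p(1+|t|)^p$ by induction. Together they give

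$$|\hat P_k|_p\le C_pNk^p,\qquad|[\hat P_k,\hat B]|_p\le C_pk^{2p+1}|\hat B|_{p+1}.\tag{D.1}$$

*Step 3: multipoles.* Let $\Pi_\ell$ project operators onto the irreducible multipole of rank $\ell$, which occurs once for each $0\le\ell\le N$. The character formula gives $\|\Pi_\ell\hat B\|\le(2\ell+1)\|\hat B\|$. On this multipole, $\sum_a[\hat S_a,[\hat S_a,\cdot\,]]$ equals $\ell(\ell+1)$. Hence, for $\ell\ge1$ and $r\ge2$,

$$\|\Pi_\ell\hat B\|\le C_r\ell^{1-2r}|\hat B|_{2r},\qquad\|\Pi_{>L}\hat B\|\le C_rL^{2-2r}|\hat B|_{2r}.\tag{D.2}$$

Put $L=\lfloor N^{\epsilon'}\rfloor$, with a small $\epsilon'<1/8$ to be fixed in Step 5. We claim that for each $1\le\ell\le L$ there is a $k_\ell\le C\ell^2$ such that

$$\|\Pi_\ell\hat P_{k_\ell}\|_2\ge cN/\ell^4,\qquad\text{where }\|\hat B\|_2^2=\frac{\operatorname{tr}\hat B^\dagger\hat B}{N+1}.\tag{D.3}$$

In the coherent state with polar angle $\vartheta$ and azimuth $\gamma$,

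$$\langle\hat P_k\rangle=\frac N2\sin\vartheta\,\operatorname{Re}\Big[e^{i\gamma}\Big(\cos\frac kN+i\cos\vartheta\sin\frac kN\Big)^{N-1}\Big]=\frac N2\operatorname{Re}\big[\sin\vartheta\,e^{i\gamma}e^{ik\cos\vartheta}\big]+O(k^2).$$

The function in the last bracket equals $(i/k)L_+e^{ik\cos\vartheta}$, where $L_+$ is the angular-momentum raising operator on the sphere. By the plane-wave expansion [21], its degree-$\ell$ part has normalized $L^2$ norm

$$\sqrt{\ell(\ell+1)(2\ell+1)}\;|j_\ell(k)|/k ,$$

with $j_\ell$ the spherical Bessel function. Taking the real part divides this norm by $\sqrt2$.

The finite series for $j_\ell$ [21], together with $(\ell+r)!/(\ell-r)!\le[\ell(\ell+1)]^r$, gives

$$|k\,j_\ell(k)-\sin(k-\ell\pi/2)|\le e^{\ell(\ell+1)/2k}-1 .$$

Choose $k_\ell$ between $2\ell(\ell+1)$ and $2\ell(\ell+1)+\pi$ so that the sine has modulus one. Then $|j_\ell(k_\ell)|\ge1/2k_\ell$.

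The map from an operator to its coherent-state expectation commutes with rotations, and it is a contraction from $\|\cdot\|_2$ to $L^2$. Thus $\|\Pi_\ell\hat P_{k_\ell}\|_2\ge cN/k_\ell^2-Ck_\ell^2$. Since $k_\ell^4=o(N)$, this proves (D.3).

*Step 4: a short decomposition.* Schur orthogonality gives

$$\Pi_\ell\hat E=\frac{2\ell+1}{\|\Pi_\ell\hat P_{k_\ell}\|_2^2}\int dg\;\frac{\operatorname{tr}\big(\hat P_{k_\ell}^g\,\Pi_\ell\hat E\big)}{N+1}\;\hat P_{k_\ell}^g .$$

The coefficients are real. By (D.3) they are at most $C\ell^5\|\Pi_\ell\hat E\|/N$ in modulus. By Step 1 and (D.2), the operator $N\sum_{\ell=1}^L\Pi_\ell\hat E$ is therefore a real superposition of the $\hat P^g_{k_\ell}$ with total weight at most $C$.

Apply Carathéodory's theorem in the space of Hermitian multipoles of rank at most $L^3$, whose dimension is $(L^3+1)^2$. It replaces the superposition by $O(L^6)$ terms $\hat H_r=w_r\hat P^{g_r}_{k_r}$, with $\sum_r|w_r|\le C$, without changing these multipoles.

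By (D.1) and (D.2), the multipoles of $\sum_r\hat H_r$ above $L^3$ have norm at most $C_nNL^{6-2n}$ for every $n\ge2$. Those of $N\hat E$ above $L$ have norm at most $C_nNL^{2-2n}$. Taking $n$ large, we obtain

$$N\hat E={\rm const}+\sum_r\hat H_r+O(N^{-3}).$$

*Step 5: the product formula.* We use the commutator bound of Childs et al. [22]. For Hermitian $\hat H_r$ and even $p$, a total of $n$ steps of Suzuki's order-$p$ formula approximate $e^{-i\sum_r\hat H_r}$ to within

$$C_p\,n^{-p}\sum_{r_1,\dots,r_{p+1}}\big\|[\hat H_{r_{p+1}},\dots[\hat H_{r_2},\hat H_{r_1}]\dots]\big\| .$$

Each step contains at most $C_p$ factors $e^{-it\hat H_r}$ for each $r$, with real $t$.

By (D.1), the sum of commutators is at most $C_pNL^{a_p}$, where $a_p$ depends only on $p$. Choose $p\ge16/\epsilon$ and $n=\lceil N^{4/p}\rceil$. Then choose $\epsilon'$ so small that $L^{a_p}\le N^{1/2}$ and $L^8\le N^{\epsilon/4}$.

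The total error is $O(N^{-5/2})$. The number of operations is $O(nL^6)=O(N^{\epsilon/2})$, and the interaction time is $O(nL^8/N)=O(N^{-1+\epsilon/2})$. This proves the Lemma. ∎
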